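\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Triple points on Calabi--Yau \\ complete intersections in $\PP^5$}
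\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Calabi--Yau complete intersections of type $(3,3)$ or $(2,4)$ in $\PP^5$ whose only singularities are ordinary triple points, and prove that the largest possible number of singular points is nine. This value is attained in type $(3,3)$. In type $(2,4)$ we construct an example with eight triple points.
\end{abstract}

\section{Introduction}

\subsection{Threefolds with ordinary triple points}

A classical problem asks how many singular points of a given kind can lie on a variety of given degree. For Calabi--Yau threefolds, ordinary triple points are a natural choice of singularity, because blowing them up gives a smooth projective threefold whose canonical class is still trivial.

\paragraph{Ordinary triple points.}
A point $p$ of a complex threefold $X$ is an \emph{ordinary triple point} if the germ $(X,p)$ is isomorphic to a hypersurface germ in $\CC^4$ whose projectivised tangent cone is a smooth cubic surface. We say that $X$ \emph{has $t$ triple points} if $\Sing X$ consists of exactly $t$ points, all of them ordinary triple points.

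\paragraph{Complete intersections in $\PP^5$.}
A Calabi--Yau complete intersection threefold which spans $\PP^5$ is cut out either by two cubics, or by a quadric and a quartic. Write $\tau_{3,3}$ and $\tau_{2,4}$ for the largest $t$ such that a threefold of the corresponding type has $t$ triple points. The problem of determining these numbers was studied by Grzelakowski \cite{grz}, who proved that $7\leq\tau_{2,4}\leq10$.

\subsection{Main result}

We determine the maximum for $\PP^5$.

\begin{thm}\label{thm!main}
Let $X\subset\PP^5$ be a complete intersection of type $(3,3)$ or $(2,4)$ with $t$ triple points. Then $t\leq9$, and this bound is sharp. More precisely,
\begin{enumerate}
\item $\tau_{3,3}=9$, and
\item $8\leq\tau_{2,4}\leq9$.
\end{enumerate}
\end{thm}

Part (2) improves both of the bounds in \cite{grz}. We do not decide whether nine triple points can also occur in type $(2,4)$.

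\paragraph{Outline of the proof.}
Each triple point raises the Euler number of $X$. In both cases we play this off against a pencil whose degenerate members we can classify.
\begin{description}
\item[Type $(3,3)$.] We use the pencil of cubic fourfolds containing $X$. Its members are of four kinds (\S\ref{sec!cubics}). A member which is singular at $n$ of the triple points has Euler number at least $5n$ below that of a smooth cubic. This gives $21t\leq192$.
\item[Type $(2,4)$.] The Euler number forces $\rank\Cl(X)\geq11t-88$. We show that $X$ contains no planes or quadric surfaces (\S\ref{sec!surfaces}). If $t\geq10$, this allows us to choose four triple points such that the hyperplanes through them cut out a pencil of blown up K3 surfaces with few reducible members (\S\ref{sec!K3}). The resulting upper bound on $\rank\Cl(X)$ is too small.
\end{description}
The example with eight triple points is constructed in \S\ref{sec!eight}, and the pieces are put together in \S\ref{sec!conclusion}.

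\subsection{An extremal example}

The following threefold attains the bound, and shows the count for type $(3,3)$ in its simplest form. We claim no novelty for the example itself.

\begin{eg}\label{eg!nine}
Let $f_j=x_{2j}^3+x_{2j+1}^3$ for $j=0,1,2$, and let $X\subset\PP^5$ be given by $f_0=f_1=f_2$. The cubics containing $X$ are the $\sum\lambda_jf_j$ with $\sum\lambda_j=0$, and such a cubic is singular only if some $\lambda_j$ is zero. The singular locus of $f_1-f_2$ is the line $\VV(x_2,\ldots,x_5)$, which meets $X$ in the three points where $f_0=0$. At each of them $x_2,\ldots,x_5$ are local coordinates on $\VV(f_0-f_1)$, and $X$ has local equation $x_2^3+x_3^3-x_4^3-x_5^3$. By symmetry $X$ has nine triple points.

A smooth cubic fourfold has Euler number $27$, and each of the three singular members has Euler number $11$. The total loss is $48=192-16\cdot9$, in agreement with Lemma~\ref{lem!sum} below.
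\end{eg}

\subsection{Relationship to other work}

\subsubsection{Hypersurfaces}

Endra\ss, Persson \& Stevens \cite{eps} studied ordinary triple points on surfaces in $\PP^3$. For quintic threefolds, Varchenko's spectral bound \cite{var} allows at most eleven. Kloosterman \& Rams \cite{kr} proved that there are at most ten if the quintic has a reducible hyperplane section, and gave examples with ten. Reducible hyperplane sections and the defect, both central to \cite{kr}, also play a part in our treatment of type $(2,4)$.

\subsubsection{Complete intersections}

Grzelakowski obtains $\tau_{2,4}\leq10$ by projecting from a triple point and applying the spectral bound to the resulting quintic \cite[Theorem~2.1]{grz}. His example with seven points is \cite[Lemma~2.2]{grz}. The same paper gives bounds and examples for other Calabi--Yau complete intersections, and finds the exact maximum, ten, for sextics in $\PP(1,1,1,1,2)$. As far as we know, neither $\tau_{3,3}$ nor the overall maximum for $\PP^5$ had been determined.

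Our proof does not use the spectral bound. Its general tools are classical: the Zeuthen--Segre count of the Euler number along a pencil, and the Shioda--Tate count of divisor classes along a fibration.

\subsection{Notation}

We work over $\CC$ and write $e(\cdot)$ for the topological Euler number. A hypersurface and its equation are often given the same name. The hyperplane class is $H$. In homogeneous coordinates $x_0,\ldots,x_n$, the $i$th coordinate point is $P_i$.

\section{Triple points}

In this section $X\subset\PP^5$ is a complete intersection of type $(3,3)$ or $(2,4)$ with $t$ triple points. It is normal and irreducible, being a complete intersection with isolated singularities.

\subsection{Euler numbers}

We use the following standard formula \cite[Chapter~5, \S4]{dimca}. If $Z$ is a projective complete intersection of dimension $n$ with isolated singularities, and $Z'$ is a smooth one of the same type, then
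\begin{equation}\label{eq!milnor}
e(Z)=e(Z')-(-1)^n\sum_{p\in\Sing Z}\mu(Z,p),
\end{equation}
where $\mu$ is the Milnor number. Smooth cubics of dimension $1,2,3,4$ have Euler numbers $0,9,-6,27$. Smooth threefolds of type $(3,3)$ and $(2,4)$ have Euler numbers $-144$ and $-176$. An ordinary triple point has $\mu=16$, so
\begin{equation}\label{eq!euler}
e(X)=16t-144\ \text{ in type $(3,3)$},\qquad e(X)=16t-176\ \text{ in type $(2,4)$}.
\end{equation}

\subsection{The crepant resolution}

Let $Y\to X$ be the blowup of the triple points. Then $Y$ is smooth and projective, its exceptional divisors are $t$ disjoint smooth cubic surfaces, and $K_Y\sim0$ by adjunction. In particular $X$ has canonical, and hence rational, singularities. It follows that $h^1(\sO_Y)=h^2(\sO_Y)=0$ and $\chi(\sO_Y(H))=6$.

\begin{lem}\label{lem!lower}
If $X$ is of type $(2,4)$ then $\rank\Cl(X)\geq11t-88$.
\end{lem}

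\begin{proof}
We have $e(Y)=e(X)+8t=24t-176$, and also $e(Y)=2\rho(Y)-2h^{2,1}(Y)$. Hence $\rho(Y)\geq12t-88$. The group $\Cl(X)$ is the quotient of $\Pic(Y)$ by the $t$ exceptional classes.
\end{proof}

\subsection{A local count}

\begin{lem}\label{lem!four}
Let $(\sO,\mm)$ be the local ring of a smooth point of a fourfold. Suppose that $f_1,\ldots,f_4\in\mm$ and that $f=f_1f_2+f_3f_4$ defines an ordinary triple point. Then $\sO/(f_1,f_2,f_3,f_4)$ has length $4$.
\end{lem}

\begin{proof}
The linear parts of the $f_i$ define a linear map from the tangent space to $\CC^4$. Since $f\in\mm^3$, its image is totally isotropic for the form $z_1z_2+z_3z_4$. By Witt's theorem an orthogonal transformation moves the image into $\{z_2=z_4=0\}$. Applying this transformation to $(f_1,\ldots,f_4)$ changes neither $f$ nor the ideal, so we may assume that $f_2,f_4\in\mm^2$.

The tangent cone of $f$ is then $\ell_1q_2+\ell_3q_4$, where $\ell_i$ is the linear part and $q_i$ the quadratic part of $f_i$. A common zero of $\ell_1,q_2,\ell_3,q_4$ in $\PP^3$ would be a singular point of this cubic surface. Therefore these four forms are a regular sequence, and the length is $1\cdot2\cdot1\cdot2$.
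\end{proof}

\section{The cubics containing a threefold of type $(3,3)$}\label{sec!cubics}

Let $X$ be of type $(3,3)$ with $t$ triple points, and let $\sP\cong\PP^1$ be the pencil of cubics which defines it. A point of $X$ is singular if and only if some member of $\sP$ is singular there. That member is unique, because a triple point has embedding dimension four. By Bertini's theorem the general member is therefore smooth. For $G\in\sP$ put
\[ t(G)=\#(X\cap\Sing G),\qquad \varepsilon(G)=27-e(G). \]
The locus $\Sing G$ meets any other member of $\sP$ in a finite set, so $\dim\Sing G\leq1$.

\begin{lem}\label{lem!sum}
We have $\sum_{G\in\sP}t(G)=t$ and $\sum_{G\in\sP}\varepsilon(G)=192-16t$.
\end{lem}

\begin{proof}
The first equality was just explained. The fibres of $\PP^5\setminus X\to\sP$ are the varieties $G\setminus X$, so
\[ 6-e(X)=2\big(27-e(X)\big)-\sum_{G\in\sP}\varepsilon(G). \]
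Now substitute \eqref{eq!euler}.
\end{proof}

The rest of this section proves the following classification.

\begin{prop}\label{prop!members}
Every $G\in\sP$ is of one of the kinds listed in Table~\ref{table!members}. In particular $\varepsilon(G)\geq5\,t(G)$.
\end{prop}

\begin{table}[htp]
\caption{The members of $\sP$.}\label{table!members}
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|c|l|cc|}\hline
Case & Description of $G$ & $t(G)$ & $\varepsilon(G)$\\ \hline
(A) & At worst isolated singularities & $n$ & $\geq8n$\\
(B.1) & Cone over a smooth cubic surface, with vertex a line & $\leq3$ & $16$\\
(B.2) & Cone over a cubic threefold with $k$ points of type $D_4$, $1\leq k\leq3$ & $k+1$ & $32-4k$\\
(C) & $x_2(x_0x_1+x_3^2)+f(x_2,x_4,x_5)$ & $3$ & $\geq16$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Singular points of small rank}

The \emph{rank} of a hypersurface singularity is the rank of the quadratic part of a local equation. Its \emph{residual cubic} is the restriction of the cubic part to the kernel of the quadratic part. The residual cubic is well defined up to a scalar. Indeed, a change of coordinates tangent to the identity, or multiplication by a unit with constant term $1$, alters the cubic part only by terms that vanish on this kernel. On a cubic hypersurface the points of rank $0$ are the vertices, and they form a linear subspace.

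\begin{lem}\label{lem!local}
Let $G\neq G'$ be members of $\sP$ and let $p\in X\cap\Sing G$.
\begin{enumerate}
\item The rank of $G$ at $p$ is at most $2$. If it equals $2$ then the residual cubic is a reduced plane cubic.
\item Suppose that $p$ is not a vertex of $G$ and that it lies on an irreducible curve $\Gamma\subset\Sing G$. Then the rank is $2$, and $(\Gamma\cdot G')_p=2\mult_p\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose analytic coordinates $u,y_1,\ldots,y_4$ at $p$ in which $G'=\{u=0\}$. Then $G$ has a local equation
\[ g=u\,m(u,y)+c(y), \]
where $m(0)=0$ and the initial form of $c$ defines a smooth cubic surface. Let $m_1$ be the linear part of $m$. The quadratic part of $g$ is $um_1$, which has rank at most $2$. If the rank is $2$ then the residual cubic is a plane section of the smooth cubic surface, and every such section is reduced. This proves (1).

For (2), we have $m_1\neq0$. Take a branch of $\Gamma$ at $p$, and let $\alpha=\min_i\ord y_i$ and $\beta=\ord u$ along it. Here $\beta<\infty$, as $\Gamma\not\subset X$. Smoothness of the cubic surface gives $\min_i\ord(\partial c/\partial y_i)=2\alpha$. Hence the equations $\partial g/\partial y_i=0$ give
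\begin{equation}\label{eq!orders}
2\alpha=\beta+\min_i\ord(\partial m/\partial y_i).
\end{equation}
Suppose that $m_1$ is a multiple of $u$. Then \eqref{eq!orders} gives $2\alpha>\beta$. On the other hand $\partial g/\partial u$ has linear part $2m_1$ and vanishes on the branch. Thus $\beta\geq2\min(\alpha,\beta)$, so that $\beta\geq2\alpha$, a contradiction.

Therefore the rank is $2$ and some $\partial m/\partial y_i$ is a unit. By \eqref{eq!orders} we have $\beta=2\alpha$, and the branch has multiplicity $\alpha$. Summing over the branches proves (2).
\end{proof}

\begin{lem}\label{lem!two-points}
Suppose that a cubic hypersurface in $\PP^n$ has two singular points of rank $2$, and is not singular along the line joining them. Then there are coordinates in which the points are $P_0,P_1$ and the equation is
\begin{equation}\label{eq!normal}
x_0x_1x_2+c(x_2,\ldots,x_n).
\end{equation}
The residual cubic at $P_0$ is $c_0=c(0,x_3,\ldots,x_n)$. At any singular point, either
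\begin{enumerate}
\item $x_2=0$ and all partial derivatives of $c_0$ vanish, or
\item $x_2\neq0$ and $x_0=x_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A cubic which is singular at $P_0$ and $P_1$ has the form $x_0x_1\ell+x_0q_0+x_1q_1+c$, where $\ell,q_0,q_1,c$ are forms in $x_2,\ldots,x_n$. The line is not singular, so $\ell\neq0$ and we may take $\ell=x_2$. The rank at $P_i$ is $2+\rank(q_i|_{x_2=0})$. Hence $x_2$ divides $q_0$ and $q_1$, and these terms can be absorbed into $x_1$ and $x_0$. The remaining claims can be read off from \eqref{eq!normal}.
\end{proof}

\subsection{Members with isolated singularities}

Suppose that $\Sing G$ is finite. By \eqref{eq!milnor}, $\varepsilon(G)$ is the sum of the Milnor numbers of $G$. At a point of $X\cap\Sing G$ the rank is at most $2$. By the splitting lemma, the Milnor number there is that of a function of order at least three in at least three variables, so it is at least $2^3$. This is case (A).

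\subsection{Cones with non-isolated singularities}

Suppose that $G$ is a cone and that $\dim\Sing G=1$. Its vertex is a line or a point.

\paragraph{The vertex is a line.}
Here $G$ is the cone over a cubic surface, which must be smooth since $\dim\Sing G=1$. Thus $e(G)=2+9=11$, and $\Sing G$ is a line which meets $X$ in at most three points. This is case (B.1).

\paragraph{The vertex is a point.}
Here $G$ is the cone, with vertex $v$, over a cubic threefold $T$ with finitely many singular points $s_1,\ldots,s_k$, where $k\geq1$. The locus $\Sing G$ is the union of the lines $L_j$ joining $v$ to $s_j$.

Let $G'$ be another member of $\sP$. We have $L_j\cdot G'=3$, and by Lemma~\ref{lem!local}(2) every intersection point other than $v$ counts exactly twice. Hence $v\in X$. The projectivised tangent cone of $X$ at $v$ is the section of $T$ by the tangent hyperplane of $G'$. This section is smooth, so the hyperplane contains no $s_j$, and $L_j$ is transverse to $G'$ at $v$. Therefore each $L_j$ contains exactly one further point $p_j$ of $X$, and $t(G)=k+1$.

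Near $p_j$ the cubic $G$ is the product of the germ $(T,s_j)$ with a line. By Lemma~\ref{lem!local}, the point $s_j$ has rank $2$ and its residual cubic is a reduced binary form. So it is of type $D_4$, with $\mu=4$. This gives
\[ e(G)=1+e(T)=4k-5,\qquad \varepsilon(G)=32-4k. \]

It remains to show that $k\leq3$. If $k\geq2$, apply Lemma~\ref{lem!two-points} to $s_1,s_2\in T$. Since $c_0(x_3,x_4)$ is reduced, a singular point with $x_2=0$ has $x_3=x_4=0$ and $x_0x_1=0$. It is therefore $s_1$ or $s_2$. Any other singular point has $x_2\neq0$ and $x_0=x_1=0$. As it has rank $2$, it is a point of multiplicity three on the plane cubic $\VV(c)$. This curve is reduced because $c_0$ is, so it has at most one such point. This is case (B.2).

\subsection{The remaining members}

Finally suppose that $G$ is not a cone and that $\Sing G$ contains an irreducible curve $\Gamma$ of degree $d$. By Lemma~\ref{lem!local}(2),
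\begin{equation}\label{eq!degree}
3d=2\sum_{p\in\Gamma\cap X}\mult_p\Gamma .
\end{equation}
Thus $d$ is even. This applies to every curve in $\Sing G$, so $\Sing G$ contains no line. Since $\mult_p\Gamma\leq d$, the set $\Gamma\cap X$ has at least two points. We apply Lemma~\ref{lem!two-points} to two of them. Then $G$ has equation \eqref{eq!normal}, the curve $\Gamma$ contains $P_0$ and $P_1$, and $c_0(x_3,x_4,x_5)$ is reduced.

\paragraph{The equation of $G$.}
As $P_0\in\Gamma$, the curve $\Gamma$ lies in $\{x_2=0\}$ and the partial derivatives of $c_0$ vanish on it. It is not a line, so it lies in the plane spanned by $P_0$, $P_1$ and one of the finitely many singular points of $c_0$. Take that point to be $P_3$. Then
\[ G=x_2(x_0x_1+\gamma x_3^2)+x_3\,q(x_2,x_4,x_5)+f(x_2,x_4,x_5) \]
for a constant $\gamma$, a quadric $q$ and a cubic $f$. In the plane $\VV(x_2,x_4,x_5)$ the singular locus is given by $x_0x_1+\gamma x_3^2=0$. Hence $\gamma\neq0$ and $\Gamma$ is this smooth conic.

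By \eqref{eq!degree}, $\Gamma\cap X$ consists of $P_0$, $P_1$ and a third point, at which $x_3\neq0$. The rank of $G$ at the third point is $2+\rank(q|_{x_2=0})$, so $x_2$ divides $q$. After completing the square in $x_3$ and rescaling, we have
\[ G=x_2(x_0x_1+x_3^2)+f(x_2,x_4,x_5), \]
where $f(0,x_4,x_5)=c_0$ is reduced. The singular points with $x_2=0$ all lie on $\Gamma$. Those with $x_2\neq0$ have rank at least $3$, so they do not lie on $X$. Therefore $t(G)=3$.

\paragraph{The Euler number of $G$.}
The section $G\cap\{x_2=0\}$ is a union of three copies of $\PP^3$ through a common plane, and has Euler number $6$. The affine part $G\cap\{x_2=1\}$ maps to $\Aa^2_{x_4,x_5}$. Over the affine part of the plane cubic $C=\VV(f)$ the fibres are quadric cones, with Euler number $1$. Elsewhere they are smooth affine quadric surfaces, with Euler number $2$. The curve $C$ is reduced and has three points at infinity, so
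\[ e(G)=6+2-\big(e(C)-3\big)=11-e(C). \]
By \eqref{eq!milnor} we have $e(C)\geq0$, and thus $\varepsilon(G)\geq16$. This is case (C), and the proof of Proposition~\ref{prop!members} is complete. \qed

\section{Surfaces of low degree on a threefold of type $(2,4)$}\label{sec!surfaces}

In this section and the next, $X=\VV(Q,F)$ has $t$ triple points, where $\deg Q=2$ and $\deg F=4$.

\begin{lem}\label{lem!Q}
The quadric $Q$ is smooth along $X$. In particular it has rank at least $5$ and contains no $\PP^3$.
\end{lem}

\begin{proof}
Suppose that $Q$ is singular at $p\in X$. Then $p$ is a triple point, the quartic $F$ is smooth at $p$, and $Q$ vanishes to order three on it. Since $Q$ is a cone with vertex $p$, it contains the tangent hyperplane to $F$ at $p$. So $Q$ has rank at most $2$ and $X$ is singular along a surface, which is impossible. Thus the linear space $\Sing Q$ misses the quartic, and it is at most a point.
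\end{proof}

\subsection{Planes, quadrics and quartics}

\begin{prop}\label{prop!surfaces}
\leavevmode
\begin{enumerate}
\item $X$ contains no plane.
\item $X$ contains no irreducible quadric surface.
\item Suppose that $F\equiv f_1f_2+hc \pmod Q$, where $f_1,f_2$ are quadrics and $h$ is a linear form. Then the hyperplane $\VV(h)$ contains at least six triple points.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $F\equiv f_1f_2+f_3f_4\pmod Q$ for forms $f_i$ of positive degree. Every point of $\VV(Q,f_1,\ldots,f_4)$ is singular on $X$. This scheme is therefore finite, of length $2\prod\deg f_i$, and by Lemma~\ref{lem!four} it has length $4$ at each of its points. In (3) the total length is $24$, so there are six points.

A quadric surface as in (2) is a section $\VV(Q,h_1,h_2)$ of $Q$ by two hyperplanes, by Lemma~\ref{lem!Q}. Then $F\equiv h_1c_1+h_2c_2$ for cubics $c_1,c_2$. The total length would be $18$, which is not divisible by $4$.

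Finally let $\Pi\subset X$ be a plane. The equation $F$ defines a section of the rank two bundle
\[ N^\vee_{\Pi/Q}(4)=\operatorname{coker}\big(\sO_\Pi(2)\to\sO_\Pi(3)^{\oplus3}\big), \]
which vanishes exactly on $\Pi\cap\Sing X$. The total Chern class is $(1+3H)^3/(1+2H)=1+7H+13H^2$, so the zero scheme has length $13$. Locally on $Q$ we have $\Pi=\{y_1=y_2=0\}$ and $F=y_1a_1+y_2a_2$, and the zero scheme is defined by $(y_1,a_1,y_2,a_2)$. It has length $4$ at each point by Lemma~\ref{lem!four}, which is again a contradiction.
\end{proof}

\subsection{Conjugate triple points}

\begin{defn}
Two distinct triple points of $X$ are \emph{conjugate} if the line joining them lies in $Q$.
\end{defn}

\begin{lem}\label{lem!triangle}
No three triple points are pairwise conjugate.
\end{lem}

\begin{proof}
Three such points span a line or a plane contained in $Q$. A plane quartic cannot have three non-collinear points of multiplicity at least three. So in the second case the plane lies in $X$, contrary to Proposition~\ref{prop!surfaces}(1).

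In the first case the line lies in $X$. The $2\times2$ minors of the Jacobian matrix of $(Q,F)$ are quartics whose restrictions to $Q$ vanish to order at least two at each triple point. Since $6>4$, they vanish on the whole line. Then $X$ is singular along the line, which is impossible.
\end{proof}

\begin{lem}\label{lem!multilinear}
Suppose that $P_0,\ldots,P_k$ are triple points, no two of which are conjugate. After adding a multiple of $Q$ to $F$, we may assume that $F$ has degree at most one in each of $x_0,\ldots,x_k$.
\end{lem}

\begin{proof}
For each $i\leq k$ there is a linear form $m_i=\sum_jm_{ij}x_j$ such that $F-Qx_im_i$ vanishes to order three at $P_i$. If $i,j\leq k$ are distinct, then $Q$ restricts to the line $P_iP_j$ as $a_{ij}x_ix_j$, with $a_{ij}\neq0$. The coefficient of $x_i^2x_j^2$ in $F$ equals both $a_{ij}m_{ij}$ and $a_{ij}m_{ji}$, so $m_{ij}=m_{ji}$.

Hence there is a quadric $R$ whose terms divisible by $x_i$ add up to $x_im_i$, for every $i\leq k$. The quartic $F-QR$ vanishes to order three at each $P_i$ with $i\leq k$, which is the claim.
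\end{proof}

\begin{prop}\label{prop!frame}
If $t\geq10$ then, for a suitable choice of coordinates and of $F$, the points $P_0,\ldots,P_3$ are triple points, and on $\Lambda=\VV(x_4,x_5)$ we have
\begin{equation}\label{eq!frame}
Q|_\Lambda=\sum_{0\leq i<j\leq3}a_{ij}x_ix_j\quad\text{with all }a_{ij}\neq0,\qquad F|_\Lambda=x_0x_1x_2x_3 .
\end{equation}
\end{prop}

\begin{proof}
By the Ramsey bound $R(3,4)\leq\binom52=10$, every triangle-free graph on ten vertices has four pairwise non-adjacent vertices. So by Lemma~\ref{lem!triangle} there are four triple points, no two of which are conjugate.

No three of them are collinear, since the line would lie in $Q$. Take three of them to be $P_0,P_1,P_2$. Their plane meets $Q$ in a smooth conic $C$. By Lemma~\ref{lem!multilinear} we may assume that
\[ F\equiv x_0x_1x_2\,\ell(x_3,x_4,x_5)\pmod{(x_3,x_4,x_5)^2}, \]
with $\ell$ linear. Thus $C\subset X$, and $\ell\neq0$ because $X$ is not singular along $C$. At a point of $C\setminus\{P_0,P_1,P_2\}$ the differential $dF$ is nonzero and vanishes on the plane of $C$, whereas $dQ$ does not vanish on that plane. So $X$ is smooth there.

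The fourth point therefore lies outside the plane, and we take it to be $P_3$. Applying Lemma~\ref{lem!multilinear} again makes $F|_\Lambda$ a multiple of $x_0x_1x_2x_3$. The quadric $Q\cap\Lambda$ is irreducible, as it has the smooth plane section $C$. By Proposition~\ref{prop!surfaces}(2) the multiple is nonzero, and we rescale $F$.
\end{proof}

\section{A pencil of K3 surfaces}\label{sec!K3}

Assume that $P_0,\ldots,P_3$ are triple points and that \eqref{eq!frame} holds. We study the pencil of hyperplanes containing $\Lambda$, and prove the following bound.

\begin{prop}\label{prop!upper}
Under these assumptions, $\rank\Cl(X)\leq17+\frac12(t-4)$.
\end{prop}

\subsection{The base locus}

Let $\Sigma=Q\cap\Lambda$, a quadric surface of rank at least $3$. By \eqref{eq!frame}, the scheme $X\cap\Lambda$ is the sum of the four smooth conics $C_j=\Sigma\cap\{x_j=0\}$, for $j=0,\ldots,3$. They are Cartier divisors on $\Sigma$, so $\Sigma$ is smooth along $X\cap\Lambda$.

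The conics meet only at the points $P_i$. Three of them pass through each $P_i$, and their tangent directions there are distinct because every $a_{ij}$ is nonzero. Away from these four points the curve $X\cap\Lambda$ is smooth, so $\Lambda$ contains no other triple point.

Let $E_i\subset Y$ be the exceptional divisor over $P_i$. The forms $x_4,x_5$ span a pencil in $|H-\sum_{i=0}^3E_i|$. On the blowup of $Q$ at the triple points, the base scheme of the corresponding pencil is the strict transform of $\Sigma$. The curve $\sum C_j$ has multiplicity exactly three at each $P_i$. Hence the base scheme on $Y$ is the disjoint union of the strict transforms of the four conics, which we also call $C_j$.

\subsection{The reducible members}

\begin{lem}\label{lem!reducible}
Let $\VV(h)$ be a hyperplane containing $\Lambda$. The divisor $X\cap\VV(h)$ is reduced and has at most two components. It has two components for at most $\frac12(t-4)$ such hyperplanes.
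\end{lem}

\begin{proof}
The space $\Lambda$ is a hyperplane in $\VV(h)$, and it cuts $X\cap\VV(h)$ in the reduced curve $\sum C_j$. So the divisor is reduced, and its components determine a partition of the four conics. A component containing $n$ conics has degree $2n$, and $n=1$ is excluded by Proposition~\ref{prop!surfaces}(2). Thus a reducible section is a sum $S_1+S_2$ of two surfaces of degree four.

We claim that $S_i\sim2H$ on the quadric threefold $V=Q\cap\VV(h)$, whose rank is at least $3$.
\begin{enumerate}
\item If $V$ has rank $3$ or $5$ then $\Cl(V)\cong\ZZ$, so the class of $S_i$ is determined by its degree.
\item Suppose that $V$ has rank $4$ and that its vertex lies outside $\Lambda$. Then $V$ is the cone over $\Sigma$, and restriction $\Cl(V)\to\Pic(\Sigma)$ is an isomorphism. The restriction of $S_i$ is a sum of two plane sections.
\item Suppose that $V$ has rank $4$ and that its vertex lies in $\Lambda$. The vertex is a singular point of $\Sigma$, so it does not lie on $X$. Hence $S_i$ is Cartier, and $\Pic(V)=\ZZ H$.
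\end{enumerate}
This proves the claim. As $V$ is projectively normal, $S_i$ is cut out on $V$ by a quadric $f_i$, and after rescaling we have $F\equiv f_1f_2+hc\pmod Q$ for some cubic $c$.

By Proposition~\ref{prop!surfaces}(3), $\VV(h)$ contains at least two of the $t-4$ triple points outside $\Lambda$. Each of these points lies on only one hyperplane of the pencil.
\end{proof}

\subsection{The generic member}

Let $S$ be the generic member of the pencil on $Y$, a surface over the field $\CC(\PP^1)$. Let $\overline S$ be its base change to an algebraic closure.

\begin{lem}\label{lem!K3}
The surface $\overline S$ is a K3 surface blown up in four points. The eight classes $C_j$ and $E_i|_S$, for $0\leq i,j\leq3$, are linearly independent.
\end{lem}

\begin{proof}
The base scheme is smooth of codimension two, so $\overline S$ is smooth by Bertini's theorem. It is irreducible by Lemma~\ref{lem!reducible}. Since $K_Y\sim0$, adjunction gives $K_S\sim S|_S\sim\sum C_j$. The $C_j$ are disjoint smooth rational curves, so $-2=(K_S+C_j)\cdot C_j=2C_j^2$. Contracting these four $(-1)$-curves gives a smooth surface with trivial canonical class. By Serre duality on $Y$,
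\[ \chi(\sO_S)=\chi\Big(\sO_Y\big(H-\textstyle\sum_{i=0}^3E_i\big)\Big)=\chi(\sO_Y(H))-\sum_{i=0}^3\chi(\sO_{E_i})=2, \]
so the contracted surface is a K3 surface.

We have $(E_i|_S)^2=-E_i^3=-3$. Also $E_i\cdot C_j=1$ for $i\neq j$, and $E_i\cdot C_i=0$. The images of the four curves $E_i|_S$ on the K3 surface therefore have square $0$ and pairwise intersection numbers $2$. This intersection matrix is nondegenerate, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop!upper}]
Put $U=X\setminus\Lambda$. As $X\cap\Lambda$ is a curve, $\Cl(X)=\Cl(U)$. Let $U_\eta$ be the generic fibre of the morphism $(x_4:x_5)\colon U\to\PP^1$.

The kernel of $\Cl(U)\to\Cl(U_\eta)$ is generated by the components of the fibres, and every whole fibre has class $H$. By Lemma~\ref{lem!reducible} this kernel has rank at most $1+\frac12(t-4)$.

The surface $U_\eta$ is the complement in $S$ of the eight curves of Lemma~\ref{lem!K3}. The group $\Pic(S)$ embeds in $\Pic(\overline S)$, which has rank at most $20+4$. Hence $\rank\Cl(U_\eta)\leq24-8=16$, and the proposition follows.
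\end{proof}

\section{A threefold of type $(2,4)$ with eight triple points}\label{sec!eight}

\subsection{The equations}

Give $\PP^5$ the coordinates $u,v,z_1,\ldots,z_4$, and write $\xi=(u,v)$. Let $a=\frac35$ and $b=\frac45$, and consider the two orthonormal bases
\[ w_1=(1,0),\quad w_2=(0,1)\qquad\text{and}\qquad w_3=(a,b),\quad w_4=(-b,a) \]
of $\CC^2$. Regarding $\xi$ and the $w_j$ as column vectors, define a symmetric $2\times2$ matrix of quadrics, and four quadrics $g_j$, by
\[ M=\xi\xi^T-\sum_{j=1}^4z_j^2\,w_jw_j^T,\qquad g_j=w_j^TMw_j . \]
Explicitly,
\begin{align*}
g_1&=u^2-z_1^2-a^2z_3^2-b^2z_4^2, & g_3&=(au+bv)^2-z_3^2-a^2z_1^2-b^2z_2^2,\\
g_2&=v^2-z_2^2-b^2z_3^2-a^2z_4^2, & g_4&=(av-bu)^2-z_4^2-b^2z_1^2-a^2z_2^2 .
\end{align*}
We set
\[ Q=\tr M=g_1+g_2=g_3+g_4=u^2+v^2-\sum_{j=1}^4z_j^2,\qquad F=g_1g_3+\lambda z_1z_2z_3z_4 . \]

\begin{prop}\label{prop!eight}
For general $\lambda\in\CC$, the threefold $X=\VV(Q,F)$ has eight triple points. They are the points $p_j^\pm$ given by $\xi=w_j$, $z_j=\pm1$ and $z_i=0$ for $i\neq j$.
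\end{prop}

The construction is symmetric in the two bases. Since $g_2=-g_1$ and $g_4=-g_3$ on $Q$, it is also symmetric in the two vectors of each basis, up to the sign of $\lambda$. We use this to reduce the number of cases in the proof.

\subsection{The singular locus}

The quadric $Q$ is smooth. By Bertini's theorem, a singular point $x$ of $X$ satisfies $g_1g_3=0$ and $z_j=0$ for some $j$.

\paragraph{Only one of $g_1,g_3$ vanishes at $x$.}
Say that $g_1(x)=0\neq g_3(x)$. At $x$, the differential $dF$ is $g_3\,dg_1$ plus a multiple of $dz_j$. Neither $dg_1$ nor $dg_2$ involves $dz_j$, because $z_j(x)=0$. It follows that $x$ is a singular point of some quadric $\alpha g_1+\beta g_2$ with $(\alpha,\beta)\neq(0,0)$. This quadric is diagonal, with coefficients
\[ \alpha,\quad\beta,\quad-\alpha,\quad-\beta,\quad-(\alpha a^2+\beta b^2),\quad-(\alpha b^2+\beta a^2). \]
A point of $Q$ has at least two nonzero coordinates, so at least two of these coefficients vanish. As $ab\neq0$ and $a^4\neq b^4$, this forces $\beta=0$ or $\alpha=0$. Then $x=p_1^\pm$ or $x=p_2^\pm$. But $M$ vanishes at these points, contradicting $g_3(x)\neq0$.

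\paragraph{Both $g_1$ and $g_3$ vanish at $x$.}
Now $g_1=g_2=g_3=0$ at $x$, and so $M=0$ there. If $z_j$ were the only one of $z_1,\ldots,z_4$ to vanish, then $dF$ would be a nonzero multiple of $dz_j$, which is independent of $dQ$. So at least two of them vanish. Taking determinants in $\xi\xi^T=\sum z_i^2w_iw_i^T$ gives
\[ \sum_{i<k}z_i^2z_k^2\det(w_i,w_k)^2=0 . \]
No two of the $w_i$ are proportional, so at most one coordinate $z_i$ is nonzero. Then $\xi=\pm z_iw_i$, and $x$ is one of the points $p_i^\pm$.

\subsection{The tangent cones}

By symmetry it is enough to consider $p_1^\pm$. In the chart $u=1$, the functions $v,z_2,z_3,z_4$ are local coordinates on $Q$, and $z_1^2\equiv1\pmod{\mm^2}$. On $Q$ we have
\[ g_1=-g_2=-v^2+z_2^2+b^2z_3^2+a^2z_4^2,\qquad g_3\equiv2ab\,v\pmod{\mm^2}. \]
Put $(y_1,y_2,y_3)=(z_2,bz_3,az_4)$ and $\nu=\pm\lambda/(2a^2b^2)$. The initial form of $F$ is then $2ab$ times the cubic
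\[ v(y_1^2+y_2^2+y_3^2-v^2)+\nu y_1y_2y_3 . \]
A singular point of this cubic surface satisfies
\[ y_1^2+y_2^2+y_3^2=3v^2,\qquad 2vy_i=-\nu y_jy_k\quad\text{for }\{i,j,k\}=\{1,2,3\}. \]
Assume that $\nu\neq0$. If $v=0$ then two of the $y_i$ vanish, and hence all three do, which is impossible. If $v=1$ then $2y_i^2=-\nu y_1y_2y_3$ for each $i$. Thus every $y_i^2=1$, and $\nu^2=4$. The surface is therefore smooth for $\nu\neq0,\pm2$. This proves Proposition~\ref{prop!eight}. \qed

\section{Conclusion}\label{sec!conclusion}

It remains to compare the bounds obtained above.

\begin{proof}[Proof of Theorem~\ref{thm!main}]
Let $X$ be of type $(3,3)$ with $t$ triple points. By Lemma~\ref{lem!sum} and Proposition~\ref{prop!members},
\[ 192-16t=\sum_{G\in\sP}\varepsilon(G)\geq5\sum_{G\in\sP}t(G)=5t . \]
Thus $21t\leq192$ and $t\leq9$. Together with Example~\ref{eg!nine}, this gives $\tau_{3,3}=9$.

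Let $X$ be of type $(2,4)$, and suppose that $t\geq10$. By Proposition~\ref{prop!frame} the assumptions of \S\ref{sec!K3} hold. Lemma~\ref{lem!lower} and Proposition~\ref{prop!upper} then give
\[ 11t-88\leq\rank\Cl(X)\leq17+\tfrac12(t-4). \]
Thus $21t\leq206$, which contradicts $t\geq10$. Hence $\tau_{2,4}\leq9$, and $\tau_{2,4}\geq8$ by Proposition~\ref{prop!eight}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{dimca} A.~Dimca, \emph{Singularities and topology of hypersurfaces}, Universitext, Springer, New York, 1992.

\bibitem{eps} S.~Endra\ss, U.~Persson and J.~Stevens, \emph{Surfaces with triple points}, J. Algebraic Geom. \textbf{12} (2003), 367--404; arXiv:math/0010163.

\bibitem{grz} K.~Grzelakowski, \emph{Number of triple points on complete intersection Calabi--Yau threefolds}, arXiv:2308.09680.

\bibitem{kr} R.~Kloosterman and S.~Rams, \emph{Quintic threefolds with triple points}, Commun. Contemp. Math. \textbf{23} (2021); arXiv:1712.05710.

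\bibitem{var} A.~N.~Varchenko, \emph{Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface}, Dokl. Akad. Nauk SSSR \textbf{270} (1983), 1294--1297.

\end{thebibliography}

\end{document}
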